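\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Rb}{\mathbf{R}}

\begin{document}
\title{Finite-energy Non-radiative Solutions to Defocusing Wave Equations and Yang--Mills Equations\footnote{MSC classes: 35L71, 35L05, 70S15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave is called non-radiative if its energy in the region $|x|>|t|$ tends to zero in both time directions. In dimension 3, the defocusing equation $\partial_t^2u-\Delta u=-|u|^{p-1}u$ is known to have no nonzero radial non-radiative solution if $p=5$, or if $3<p<5$ and the data also lie in the critical Sobolev space. We show that this rigidity fails in the energy space. Nonzero radial non-radiative solutions with a finite energy exist if
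\[
 d=3,\quad 1<p<5,\qquad\hbox{or}\qquad d\geq 2,\quad 1<p\leq 1+\frac{4}{d-1}.
\]
In dimension 3 this is the full range of powers $p\leq 5$ for which radial examples can exist. For the cubic equation in dimensions 2 and 3 the solutions can be chosen with any finite degree of smoothness. We also construct a non-flat, finite-energy, non-radiative $SU(2)$ Yang--Mills field in $3+1$ dimensions.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is concerned with the defocusing wave equation in dimension $d\geq 2$
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^d \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1). & \end{array}\right.\quad (CP1)
\]
We write $p_c=1+\frac{4}{d-1}$ for the conformal power and $\Dc=\{(x,t):|x|>|t|\}$ for the exterior of the light cone.

\paragraph{Finite-energy solutions} Assume that $p>1$ is energy subcritical, i.e. $(d-2)(p-1)<4$. By Ginibre--Velo \cite{GV}, any data in $H^1\times L^2(\Rm^d)$ generate a unique solution with $(u,u_t)\in C(\Rm;H^1\times L^2)$, and the integral of
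\[
 e(x,t)=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac{1}{p+1}|u|^{p+1}
\]
is independent of time. Following Duyckaerts, Kenig and Merle, we call a finite-energy solution \emph{non-radiative} if
\begin{equation}\label{nonrad}
 \lim_{t\rightarrow\pm\infty}\int_{|x|>|t|}|\nabla_{x,t}u(x,t)|^2dx=0.
\end{equation}
If this holds with $|x|>|t|+R$ in place of $|x|>|t|$ for some $R>0$, the solution is called \emph{weakly} non-radiative. Classifying these solutions is the central step of the channel of energy method.

\paragraph{Free waves} If $d$ is odd, Duyckaerts--Kenig--Merle \cite{DKM12} proved that every free wave satisfies
\begin{equation}\label{channel}
 \sum_{\pm}\lim_{t\rightarrow\pm\infty}\int_{|x|>|t|}|\nabla_{x,t}u(x,t)|^2dx=\int_{\Rm^d}|\nabla_{x,t}u(x,0)|^2dx.
\end{equation}
Thus a non-radiative free wave is zero. Radial weakly non-radiative free waves are known in all dimensions, see Kenig et al. \cite{KLLS} and Li--Shen--Wei \cite{LSW}. Their exterior profiles, such as $|x|^{2-d}$, have infinite energy near the origin.

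\paragraph{Energy critical equations} In the 3D focusing case the only radial non-radiative solutions are the stationary ones. This is the basis of the proof of soliton resolution in \cite{DKM13}. In the 3D defocusing case, Jia--Liu--Xu \cite[Theorem 4.1]{JLX} proved that every nonzero radial solution emits energy outside the light cone. Small weakly non-radiative solutions are classified in Collot et al. \cite{CDKM} and C\^ote--Laurent \cite{CL}.

\paragraph{Energy subcritical equations} The work closest to ours is Shen \cite{Shen20}, which deals with $d=3$ and $3<p<5$. It contains two results on (CP1).
\begin{itemize}
 \item A radial non-radiative solution vanishes if its data lie in both $\dot H^1\times L^2$ and the critical space $\dot H^{s_p}\times\dot H^{s_p-1}$, where $s_p=\frac32-\frac2{p-1}$.
 \item There are self-similar solutions $|x|^{-2/(p-1)}f(t/|x|)$ in $\Dc$ which are weakly non-radiative for all $R>0$. They have infinite energy near the origin, so they are not non-radiative solutions.
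\end{itemize}
Neither result decides the case of general finite-energy data.

\paragraph{Uniqueness from null infinity} Alexakis--Shao \cite{AS} discuss the principle, long implicit in the physics literature, that a regular field which emits no radiation must be trivial. They prove that a solution $u\in C^2(\Dc)$ to (CP1) vanishes if $p\geq p_c$ and $u$ decays fast enough. For radial solutions their assumption reads
\begin{equation}\label{AS}
 |u|+\sum_\pm|(t\pm r)(\partial_t\pm\partial_r)u|\lesssim\big[(1+|t-r|)(1+|t+r|)\big]^{-\frac{d-1+\delta}{2}}\quad\hbox{in }\Dc,
\end{equation}
where $r=|x|$ and $\delta>0$. For $p<p_c$ their nonlinear theorem covers only the focusing sign.

\subsection{Motivation and Idea}

The defocusing equation has no solitons, so all the results above suggest the same answer to the following question: \emph{must a finite-energy non-radiative solution be zero?} We show that the answer is no. To our knowledge, no nonzero example was previously known for any $d$ and $p$.

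\paragraph{Sideways evolution} A radial solution in $\Dc$ solves a one-dimensional wave equation in which we may regard $r$ as time and $t$ as space. As $r$ decreases, the equation is \emph{focusing}, and $\Dc$ is a backward light cone with vertex at the origin. We look for a solution which exists for all $r>0$, is at most of self-similar size as $r\rightarrow\infty$, and is much smaller than that as $r\rightarrow0$. The first bound gives \eqref{nonrad} and the second one gives a finite energy.

\paragraph{A topological argument} For small data on $r=1$, decay at the vertex amounts to finitely many conditions. We take a family of data with one more parameter than the number of conditions. The Borsuk--Ulam theorem then shows that the family contains decaying solutions whose decay starts arbitrarily late. The desired solution is a limit of their rescalings. Combining topology with bounds on global orbits is a familiar strategy for superlinear parabolic equations, see Quittner--Souplet \cite{QS}.

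\paragraph{Uniform bounds} The limit process needs a bound which is uniform over all scales. If $p\leq p_c$, we use the Lyapunov functional and virial identities introduced for blow-up problems by Antonini--Merle \cite{AM} and Merle--Zaag \cite{MZ03,MZ05}. If $p=p_c$, we also insert a weight $(1-y^2)^\eps$ as in Hamza--Zaag \cite{HZ}, but choose $\eps$ in terms of the supremum $M$ of the solution. This leads to the inequality $M\lesssim\ln M$. If $d=3$ and $p>3$, the sideways problem preserves positivity for solutions odd in $t$, and we use an iteration in the spirit of John \cite{John}.

\subsection{Main Results}

\begin{theorem}\label{main 1}
Assume that one of the following holds:
\[
 \hbox{(a)}\quad d\geq2,\ \ 1<p\leq p_c;\qquad\qquad\hbox{(b)}\quad d=3,\ \ 3<p<5.
\]
Then there is a nonzero radial function $u_1\in L^2(\Rm^d)$ such that the solution $u$ to (CP1) with data $(0,u_1)$ is non-radiative. More precisely, $u\in C^2(\Dc)$ and
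\begin{align}
 |u|+|x||\nabla_{x,t}u|&\lesssim|x|^{-\frac{2}{p-1}},& &(x,t)\in\Dc;\label{pointwise}\\
 \int_{|x|>|t|}e(x,t)\,dx&\lesssim|t|^{d-2-\frac{4}{p-1}},& &t\neq0.\label{extenergy}
\end{align}
In case (a), let $n$ be a positive integer, and assume $n\leq p$ unless $p$ is an odd integer. Then $u_1$ can be chosen in $H^{n-1}(\Rm^d)$.
\end{theorem}

\begin{remark}
In dimension 3 the theorem covers all $1<p<5$, and by \cite{JLX} it is false for $p=5$. If $p=3$ and $d=2,3$, then $n$ is arbitrary. By persistence of regularity we obtain, for any given $k$, a non-radiative solution in $C^k(\Rm^d\times\Rm)$.
\end{remark}

\begin{remark}
The rescaled solutions $s^{-2/(p-1)}u(x/s,t/s)$ are non-radiative, and their energies take all positive values. Thus no nonlinear version of \eqref{channel} holds in the energy space, even for small energy. In case (b) the decay rate in \eqref{pointwise} is optimal. A larger exponent would give $u_1\in L^{3(p-1)/(p+1)}\subset\dot H^{s_p-1}$, hence $u=0$ by \cite{Shen20}.
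\end{remark}

For small powers the examples satisfy the decay assumption of \cite{AS}. Therefore the defocusing theorem of that paper does not extend to all $p>1$.

\begin{corollary}\label{main cor}
Let $d\in\{2,3\}$ and $1<p<1+\frac2{d-1}$. Then (CP1) has a nonzero radial finite-energy solution $u\in C^2(\Dc)$ which satisfies \eqref{AS} for some $\delta>0$.
\end{corollary}

Our second theorem is about $SU(2)$ Yang--Mills fields on $\Rm^3\times\Rm$. Choose a basis of the Lie algebra with $[\mathbf e_j,\mathbf e_k]=\epsilon_{jkl}\mathbf e_l$. The standard spherically symmetric magnetic ansatz
\[
 A_0=0,\qquad A_j=\frac{1-\phi(r,t)}{r^2}\,\epsilon_{jkl}\,x_k\,\mathbf e_l
\]
reduces the Yang--Mills equations to
\begin{equation}\label{YM}
 \phi_{tt}-\phi_{rr}+\frac{\phi(\phi^2-1)}{r^2}=0.
\end{equation}
Up to a constant factor, the energy of the field in the region $|x|>|t|$ is
\[
 E_{\rm ext}(t)=\int_{|t|}^\infty\left(\phi_t^2+\phi_r^2+\frac{(\phi^2-1)^2}{2r^2}\right)dr.
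\]

\begin{theorem}\label{main 2}
Equation \eqref{YM} has a $C^2$ solution in $\{r>|t|\}$, even in $t$, such that $\nabla A(\cdot,0)\in L^2(\Rm^3)$ and
\[
 0<E_{\rm ext}(0)<\infty,\qquad E_{\rm ext}(t)\lesssim|t|^{-1}.
\]
\end{theorem}

\begin{remark}
The initial data have a finite energy and lie locally in $H^1\times L^2$. By Klainerman--Machedon \cite{KM}, such data generate a global Yang--Mills field in the temporal gauge. The phenomenon is non-abelian: the Coulomb gauge potential of a source-free Maxwell field is a free wave and obeys \eqref{channel}.
\end{remark}

\begin{remark}
We do not treat the range $p>p_c$ when $d\neq3$. In case (b) and in Theorem \ref{main 2} we claim no regularity at the origin beyond the energy class.
\end{remark}

\subsection{The Structure of This Paper}

Section 2 sets up the sideways problem. In Section 3 we describe its small decaying solutions and give a criterion for the existence of a non-radiative solution. Section 4 contains the uniform bounds. In Section 5 we verify the criterion and prove the main results.

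\section{Preliminary Results}

\paragraph{Notation} We write $A\lesssim B$ for $A\leq CB$. The constant $C$ may depend on $d,p,n$ and on the objects fixed along the way, but not on the particular solution unless this is indicated. The symbol $\partial^j$ denotes any derivative of order $j$ in $(r,t)$.

\subsection{The Sideways Problem}

We treat the two equations together. In the \emph{scalar case} (Theorem \ref{main 1}) let
\[
 w=r^{\frac{d-1}2}u,\quad\beta=\frac{d-1}{2}-\frac2{p-1},\quad\lambda=\frac{(d-1)(d-3)}4,\quad F(f)=\lambda f+|f|^{p-1}f.
\]
In the \emph{Yang--Mills case} (Theorem \ref{main 2}) let
\[
 w=\phi-1,\quad p=3,\quad\beta=0,\quad\lambda=2,\quad F(f)=2f+3f^2+f^3.
\]
In both cases the equation becomes
\begin{equation}\label{eq w}
 w_{rr}-w_{tt}=S,\qquad S=r^{\beta-2}F(r^{-\beta}w).
\end{equation}
It is invariant under $w\mapsto w^{(s)}(r,t)=s^{-\beta}w(sr,st)$. We have $\beta\leq0$ in case (a) and $0<\beta<1/2$ in case (b).

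In case (a) we fix $n$ as in Theorem \ref{main 1}. In the other cases we let $n=1$. Then $F\in C^1$ and $F^{(n-1)}$ is locally Lipschitz. Let $X$ be the space of pairs $U=(U_0,U_1)\in C^n\times C^{n-1}([-1,1])$ which are odd in the scalar case and even in the Yang--Mills case. We solve \eqref{eq w} with \emph{sideways data} $(w,w_r)|_{r=1}=U$ in the regions
\[
 T_s=\{s\leq r\leq1,\ |t|\leq r\},\qquad T=\{0<r\leq1,\ |t|\leq r\}.
\]
When convenient we view $w$ as a function of $a=r-t$ and $b=r+t$. The equation is then $4w_{ab}=S$, and the sideways problem is
\begin{equation}\label{duhamel}
 w(a,b)=w^L(a,b)+\frac14\iint_{a'>a,\ b'>b,\ a'+b'<2}S\,da'db',
\end{equation}
where $w^L$ solves $w^L_{ab}=0$ with data $U$. For $1\leq j\leq n$ we also have
\begin{equation}\label{transport}
 \partial_a^jw(a,b)=(\partial_a^jw)(a,2-a)-\frac14\int_b^{2-a}\partial_a^{j-1}S(a,b')\,db',
\end{equation}
and the same formula with the roles of $a$ and $b$ exchanged.

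\paragraph{The dyadic map} If $w$ exists in $T_{1/2}$, we denote the sideways data of $w^{(1/2)}$ by $\Phi(U)$. Thus $\Phi^j(U)$ is the data of $w^{(2^{-j})}$. Let $\Lb$ be the corresponding map for the linear equation $w_{rr}-w_{tt}=\lambda r^{-2}w$, and let $\Rb=\Phi-\Lb$.

\subsection{Local Theory and Technical Lemmata}

\begin{lemma}\label{local}
Let $0<s<1$.
\begin{itemize}
 \item[(i)] A solution in $C^n(T_s)$ is unique, has the parity of its data, and is $C^2$ if its data are smooth. The set of data for which it exists is open in $X$, and the solution depends continuously on the data.
 \item[(ii)] Suppose that $U^i\rightarrow U$ in $X$ and that the corresponding solutions are bounded in $C^n(T_s)$. Then they converge in $C^n(T_s)$ to a solution with data $U$.
 \item[(iii)] If $U$ is small, then $\|w\|_{C^n(T_{1/2})}\lesssim\|U\|$. The Lipschitz constant of $\Rb$ on a ball centred at $0$ tends to zero with the radius. In the scalar case $\Rb$ is odd, and in the Yang--Mills case $\Rb(U)=O(\|U\|^2)$.
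\end{itemize}
\end{lemma}
\begin{proof}
Equation \eqref{duhamel} is of Volterra type in $r$, and its integral gains one derivative. The map $w\mapsto S$ is Lipschitz from bounded subsets of $C^n(T_s)$ to $C^{n-1}(T_s)$. The Lipschitz constant of $w\mapsto S-\lambda r^{-2}w$ is small on small balls. All the statements follow from the contraction principle and Gronwall's inequality.
\end{proof}

\begin{lemma}\label{derivatives}
Suppose that $\|U\|\leq M$ and that the solution satisfies $|w|\leq Mr^\beta$ in $T$. Then $|\partial^jw|\leq C(M)r^{\beta-j}$ in $T$ for $0\leq j\leq n$.
\end{lemma}
\begin{proof}
Assume that the bound holds up to order $j-1$. Then $|\partial^iS|\leq C(M)r^{\beta-2-i}$ for $i\leq j-1$. This controls the mixed derivatives of order $j$ in $(a,b)$, because $4w_{ab}=S$. The pure derivatives are controlled by \eqref{transport}, since $\beta<j$ and hence $1+\int_r^1\rho^{\beta-1-j}d\rho\lesssim r^{\beta-j}$.
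\end{proof}

\begin{lemma}\label{ode}
Let $K\in C^1([0,\infty))$ be bounded. If $K'\geq\kappa|K|-A$ with constants $\kappa,A>0$, then $|K|\leq\max\{|K(0)|,A/\kappa\}$.
\end{lemma}
\begin{proof}
If $K>A/\kappa$ at some point, then $K$ grows exponentially afterwards, which is impossible. In addition, $K'>0$ wherever $K<-A/\kappa$.
\end{proof}

\section{A Criterion for Non-radiative Solutions}

\subsection{Solutions Which Decay at the Vertex}

\begin{lemma}\label{spectrum}
There is $\theta\in(n-\frac12,n)$ such that $\Lb$ has no spectrum on the circle of radius $\mu=2^{\beta-\theta}<1$. Let $X=X_{\rm st}\oplus X_{\rm un}$ be the splitting associated with the spectrum inside and outside this circle. Then $m=\dim X_{\rm un}$ is finite. In case (b) we have $m=0$. In the Yang--Mills case we have $m=1$ and $(1,0)\notin X_{\rm st}$.
\end{lemma}
\begin{proof}
Let $\Lb_0$ be the dyadic map of the equation $w_{ab}=0$. The solutions of this equation are $\varphi(a)+\psi(b)$, and $\Lb_0$ replaces $\varphi(x),\psi(x)$ by $2^\beta\varphi(x/2),2^\beta\psi(x/2)$. The solutions for which $\varphi,\psi$ are polynomials of degree less than $n$ form a finite-dimensional invariant subspace. On the quotient we use the equivalent norm $\|\varphi^{(n)}\|_\infty+\|\psi^{(n)}\|_\infty$. There $\Lb_0$ has norm at most $2^{\beta-n}$.

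The difference $\Lb-\Lb_0$ is given by the integral in \eqref{duhamel} with the source $\lambda r^{-2}w\in C^n$. It maps $X$ boundedly to $C^{n+1}\times C^n$, so it is compact. Hence the essential spectral radius of $\Lb$ is at most $2^{\beta-n}$. The spectrum outside this radius consists of isolated eigenvalues of finite multiplicity, which gives $\theta$ and $m<\infty$.

In case (b) we have $\lambda=0$ and $n=1$, and the only odd constant is zero. Thus the spectral radius of $\Lb=\Lb_0$ is at most $2^{\beta-1}<\mu$, and $m=0$.

In the Yang--Mills case, given $U$, define even functions $\Psi_0,\Psi_1$ by
\[
 \Psi_0''=U_0+U_1,\qquad\Psi_0(0)=0,\qquad\Psi_1=U_0+\Psi_0.
\]
Let $\Psi$ solve $\Psi_{rr}=\Psi_{tt}$ with sideways data $(\Psi_0,\Psi_1)$. It is even in $t$ and $\|\Psi\|_{C^2(\overline T)}\lesssim\|U\|$. A direct calculation shows that $w=\Psi_r-\Psi/r$ solves $w_{rr}-w_{tt}=2r^{-2}w$ with data $U$. If $\Psi(0,0)=0$, then Taylor's formula and $\Psi_t(0,0)=0$ give $|w|+r|\partial w|\lesssim r\|U\|$. So $\|\Lb^jU\|\lesssim2^{-j}\|U\|$ on the kernel of one linear functional. As $\mu>1/2$, this kernel lies in $X_{\rm st}$, and $m\leq1$. Finally, the data $(1,0)$ generate the solution $\frac23r^{-1}+\frac13r^2$. Thus $(1,0)\notin X_{\rm st}$ and $m=1$.
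\end{proof}

We denote the two spectral projections by $\Pi_{\rm st}$ and $\Pi_{\rm un}$.

\begin{definition}
Let $\Sc$ be the set of $U\in X$ whose solution exists in $T$ and satisfies $\sup_{j\geq0}\mu^{-j}\|\Phi^j(U)\|<\infty$.
\end{definition}

\begin{lemma}\label{stable}
There are $\delta>0$ and a continuous map $h:X\rightarrow X_{\rm un}$ with the following properties.
\begin{itemize}
 \item[(i)] If $\|U\|<2\delta$ and $h(U)=0$, then $U\in\Sc$.
 \item[(ii)] If $U\in\Sc$ and $\|\Phi^j(U)\|\leq\delta$ for all $j\geq0$, then $\|\Phi^j(U)\|\lesssim\mu^j$. In addition, $|\partial^jw|\lesssim r^{\theta-j}$ in $T$ for $0\leq j\leq n$.
 \item[(iii)] In the scalar case $h$ is odd. In the Yang--Mills case $h(U)=\Pi_{\rm un}U+O(\|U\|^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the Lyapunov--Perron method. Let $\tilde\Rb$ be the composition of $\Rb$ with the radial retraction of $X$ onto a ball of small radius $\delta_1$. It has a small global Lipschitz constant. There are $\mu_1<\mu<\mu_2$ such that $\|\Lb^j\Pi_{\rm st}\|\lesssim\mu_1^j$ and $\|\Lb^{-j}\Pi_{\rm un}\|\lesssim\mu_2^{-j}$, where the inverse is taken in $X_{\rm un}$. For $\xi\in X_{\rm st}$ consider the system
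\begin{equation}\label{LP}
 V_j=\Lb^j\xi+\sum_{0\leq i<j}\Lb^{j-1-i}\Pi_{\rm st}\tilde\Rb(V_i)-\sum_{i\geq j}\Lb^{j-1-i}\Pi_{\rm un}\tilde\Rb(V_i),\qquad j\geq0.
\end{equation}
If $\delta_1$ is small, the right hand side is a contraction in the norm $\sup_j\mu^{-j}\|V_j\|$. The fixed point $V_j(\xi)$ is Lipschitz in $\xi$ and satisfies $\|V_j(\xi)\|\lesssim\mu^j\|\xi\|$. A sequence of finite norm solves $V_{j+1}=\Lb V_j+\tilde\Rb(V_j)$ if and only if it solves \eqref{LP} with $\xi=\Pi_{\rm st}V_0$. Define
\[
 h(U)=U-V_0(\Pi_{\rm st}U)=\Pi_{\rm un}U+\sum_{i\geq0}\Lb^{-1-i}\Pi_{\rm un}\tilde\Rb\big(V_i(\Pi_{\rm st}U)\big).
\]
Property (iii) is then clear. Choose $\delta<\delta_1$ so small that $\|V_j(\Pi_{\rm st}U)\|\leq\delta_1$ for all $j$ whenever $\|U\|<2\delta$. Under the assumptions of either (i) or (ii) we have $\Phi^j(U)=V_j(\Pi_{\rm st}U)$. This proves (i) and the first part of (ii). The second part follows by applying Lemma \ref{local}(iii) to each $w^{(2^{-j})}$.
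\end{proof}

\begin{definition}
Given $U\in\Sc$, the \emph{entry time} $N(U)$ is the smallest integer $N\geq0$ such that $\|\Phi^j(U)\|\leq\delta$ for all $j\geq N$.
\end{definition}

\subsection{The Limit Process}

\begin{proposition}\label{criterion}
Suppose that a sequence $U^i\in\Sc$ and the corresponding solutions $w_i$ satisfy
\[
 \sup_i\Big(\|U^i\|+\sup_Tr^{-\beta}|w_i|\Big)<\infty,\qquad N(U^i)\rightarrow\infty.
\]
Then \eqref{eq w} has a nonzero solution $w\in C^n\cap C^2$ in $\{r>|t|\}$, with the parity of $X$, such that
\begin{equation}\label{two sided}
 |\partial^jw|\lesssim\min\{r^{\theta-j},r^{\beta-j}\},\qquad0\leq j\leq n,
\end{equation}
and
\begin{equation}\label{from infinity}
 w_a(a,b)=-\frac14\int_b^\infty S(a,b')\,db',\qquad w_b(a,b)=-\frac14\int_a^\infty S(a',b)\,da'.
\end{equation}
\end{proposition}
\begin{proof}
Let $R_i=2^{N(U^i)}$ and $v_i=w_i^{(1/R_i)}$. This is a solution in $\{0<r\leq R_i,\ |t|\leq r\}$. By Lemma \ref{derivatives} and Lemma \ref{stable}(ii) it satisfies \eqref{two sided} uniformly in $i$. A subsequence converges locally uniformly in $\{r>0,\ |t|\leq r\}$ to a function $w$.

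We claim that the convergence holds locally in $C^n$. If $S_i$ is the source of $v_i$, then \eqref{transport} becomes
\[
 \partial_a^jv_i(a,b)=O(R_i^{\beta-j})-\frac14\int_b^{2R_i-a}\partial_a^{j-1}S_i(a,b')\,db'.
\]
Assume convergence in $C^{j-1}$. The integrand then converges locally uniformly and is dominated by $Cr^{\beta-1-j}$, which is integrable at infinity. So $\partial_a^jv_i$ converges locally uniformly, and the same is true for $\partial_b^jv_i$. The mixed derivatives converge by the equation. This proves the claim by induction, together with \eqref{two sided} and \eqref{from infinity}.

Since $S\in C^1$ and $|\partial S|\lesssim r^{\beta-3}$, we may differentiate \eqref{from infinity} and obtain $w\in C^2$. Finally, the sideways data of $v_i^{(2)}$ are $\Phi^{N(U^i)-1}(U^i)$. Their norm is larger than $\delta$ by the definition of the entry time. They converge in $X$, so $w\neq0$.
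\end{proof}

\section{Uniform Bounds}\label{sec: bounds}

We now fix a subspace $Y\subset X$ of dimension $m+1$:
\[
 Y=\left\{\begin{array}{ll}{\rm span}\{(t^{2i+1},0):0\leq i\leq m\},&\hbox{scalar case};\\[2pt]
 {\rm span}\{(1,0),(t^2,0)\},&\hbox{Yang--Mills case}.\end{array}\right.
\]

\begin{proposition}\label{bounds}
If $U\in Y\cap\Sc$, then $\|U\|\lesssim1$ and the solution satisfies $|w|\lesssim r^\beta$ in $T$.
\end{proposition}

The proof occupies this section. Throughout it, $U\in Y\cap\Sc$. Since the data are smooth, $w\in C^2(T)$.

\subsection{The Lyapunov Functional}

Assume $\beta\leq0$. We introduce
\[
 \alpha=-\beta,\qquad\tau=-\ln r,\qquad y=t/r,\qquad f(y,\tau)=r^{-\beta}w,\qquad\sigma=1-y^2,\qquad\rho=\sigma^\alpha.
\]
Integrals without a specified domain are taken over $y\in[-1,1]$. Equation \eqref{eq w} becomes
\begin{equation}\label{eq f}
 f_{\tau\tau}+(1+2\alpha)f_\tau+2yf_{\tau y}-\rho^{-1}(\sigma\rho f_y)_y=g(f),\qquad g(f)=F(f)-\alpha(\alpha+1)f.
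\end{equation}
Let $G(f)=\int_0^fg$. For some $q<p+1$ we have
\begin{equation}\label{growth}
 fg(f)=|f|^{p+1}+O(1+|f|^q),\qquad G(f)=\frac{|f|^{p+1}}{p+1}+O(1+|f|^q).
\end{equation}
Define
\[
 \Ec=\int\Big(\frac12f_\tau^2+\frac12\sigma f_y^2-G(f)\Big)\rho,\qquad P=\int|f|^{p+1}\rho,\qquad Q=\int\sigma f_y^2\rho.
\]
Multiplying \eqref{eq f} by $f_\tau\rho$ and integrating by parts, we obtain
\begin{equation}\label{lyapunov}
 \Ec'(\tau)=\left\{\begin{array}{ll}-2\alpha\int f_\tau^2\rho/\sigma,&\alpha>0;\\[2pt]-f_\tau(1,\tau)^2-f_\tau(-1,\tau)^2,&\alpha=0.\end{array}\right.
\end{equation}
Because $U\in\Sc$, the functions $f,f_y,f_\tau$ tend to zero uniformly as $\tau\rightarrow\infty$. Hence
\begin{equation}\label{nonneg}
 0\leq\Ec(\tau)\leq\Ec(0).
\end{equation}
All norms on $Y$ are equivalent, and its elements have the form $(U_0,0)$. Thus \eqref{growth} gives $\Ec(0)\leq C(1+\|U\|^2)-c\|U\|^{p+1}$ with $c>0$. It follows that $\|U\|\lesssim1$ and $\Ec(0)\lesssim1$. In particular
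\begin{equation}\label{QP}
 \int f_\tau^2\rho+Q\leq C+2\int G(f)\rho\lesssim1+P.
\end{equation}
It remains to bound $f$.

\subsection{The Subconformal Case}

Assume $\alpha>0$. We are in the scalar case with $p<p_c\leq5$, and
\begin{equation}\label{alpha}
 \frac{(p-1)\alpha}{2}=1-\eta,\qquad\eta=\frac{(d-1)(p-1)}4\in(0,1).
\end{equation}
Let $D=\int f_\tau^2\rho/\sigma$ and $H=\int f^2\rho/\sigma$. By \eqref{lyapunov} and \eqref{nonneg}, $\int_0^\infty D\,d\tau\lesssim1$. The identity
\[
 2\alpha\int\frac{y^2f^2\rho}{\sigma}=\int(f^2+2yff_y)\rho,
\]
the Cauchy--Schwarz inequality and \eqref{QP} give $H\lesssim Q+\int f^2\rho\lesssim1+P$.

\paragraph{Step 1: an averaged bound} Let $J=\int ff_\tau\rho$. Multiplying \eqref{eq f} by $f\rho$, we have
\[
 J'=\int f_\tau^2\rho-Q+\int fg(f)\rho+\int\Big((1-2\alpha)f+2yf_y-\frac{4\alpha y^2f}{\sigma}\Big)f_\tau\rho.
\]
The last integral is $O(D^{1/2}(H+Q)^{1/2})=O(D^{1/2}(1+P)^{1/2})$. By \eqref{growth} and \eqref{QP} we obtain $J'\geq cP-C-CD$. Therefore $K=J-C_1\Ec$ satisfies
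\[
 K'\geq cP-C,\qquad|K|\lesssim1+P,
\]
if $C_1$ is a large constant. The function $K$ is bounded because $U\in\Sc$, and $|K(0)|\lesssim1$. Lemma \ref{ode} gives $|K|\lesssim1$. Hence $\int_\tau^{\tau+1}P\lesssim1$ for all $\tau\geq0$.

\paragraph{Step 2: a weighted pointwise bound} We now have $\int_\tau^{\tau+1}H\lesssim1$ and $|H'|\leq H+D$. Thus $H\lesssim1$ for all $\tau$. Integrating $(\rho f^2)_y$ from $y=-1$, we find
\[
 \sup_y\rho f^2\lesssim H^{1/2}Q^{1/2}+H\lesssim(1+P)^{1/2}.
\]
By \eqref{alpha} we have $\rho^{-(p-1)/2}\leq\sigma^{-1}$. Therefore
\[
 P\leq H\big(\sup_y\rho f^2\big)^{\frac{p-1}2}\lesssim(1+P)^{\frac{p-1}4}.
\]
Since $p<5$, this gives $P\lesssim1$, and then $|f|\lesssim\sigma^{-\alpha/2}$.

\paragraph{Step 3: removing the weight} Assume $|f|\lesssim\sigma^{-\gamma}$ for some $\gamma\in[0,\alpha/2]$. By oddness it suffices to consider $0<a\leq b$. There $r\simeq b$ and $\sigma=ab/r^2\simeq a/b$, so $|S|\lesssim b^{\beta-2}(b/a)^{p\gamma}$. By \eqref{alpha} we have $p\gamma\leq\alpha/2+1-\eta<1-\beta$. Thus \eqref{transport} yields
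\[
 |w_a(a,b)|\lesssim1+\int_b^\infty(b')^{\beta-2}(b'/a)^{p\gamma}db'\lesssim b^{\beta-1}(b/a)^{p\gamma}.
\]
We integrate in the first variable from $a$ to $\min\{b,2-b\}$. At this endpoint $w=0$ if $b\leq1$, and $|w|\lesssim1$ if $b>1$. It follows that
\[
 |f|\lesssim1+\int_{a/b}^1x^{-p\gamma}dx\lesssim\sigma^{-\gamma'}
\]
for any fixed $\gamma'\geq0$ with $\gamma'>p\gamma-1$. As $p\gamma-1\leq\gamma-\eta$, we may take $\gamma'=\max\{\gamma-\eta/2,0\}$. After finitely many steps we reach $|f|\lesssim1$.

\subsection{The Conformal Case}

Assume $\alpha=0$, so that $\rho=1$. This includes the Yang--Mills case. The number $M=\sup|f|$ is finite because $U\in\Sc$. We may assume $M\geq e$. All the constants below are independent of $M$. Define $\eps>0$ and a weight $\omega$ by
\[
 M^{-\eps(p+1)}=\frac{p+3}{2(p+1)},\qquad\omega=\sigma^\eps.
\]
Then $\eps<1$ and $1/\eps\simeq\ln M$.

\paragraph{Step 1: an averaged bound} Let
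\begin{align*}
 \Ec_\eps&=\int\Big(\frac12f_\tau^2+\frac12\sigma f_y^2-G(f)\Big)\omega,&H_\eps&=\int\frac{y^2f^2\omega}{\sigma},\\
 J_\eps&=\int ff_\tau\omega-\frac12\int f^2\omega+2\eps H_\eps,&Z&=\int yf_yf_\tau\omega.
\end{align*}
We multiply \eqref{eq f} by $f_\tau\omega$ and by $f\omega$, and integrate by parts using $\omega_y=-2\eps y\omega/\sigma$. There are no boundary terms, and we obtain
\begin{align*}
 \Ec_\eps'&=2\eps Z-2\eps\int\frac{y^2f_\tau^2\omega}{\sigma};\\
 J_\eps'&=2Z+\int\big(f_\tau^2-\sigma f_y^2-\eps f^2+fg(f)\big)\omega+2\eps^2H_\eps.
\end{align*}
The term $Z$ cancels in the derivative of $K=J_\eps-\Ec_\eps/\eps$. We discard the nonnegative terms containing $f_\tau^2$, and use $\omega\leq1$ and \eqref{QP}:
\[
 K'\geq2\eps^2H_\eps+\int fg(f)\omega-2\int G(f)-\int f^2-C.
\]
The set where $\sigma<M^{-p-1}$ has measure $O(M^{-p-1})$, so it contributes $O(1)$ to $P$. Outside this set $\omega\geq\frac{p+3}{2(p+1)}>\frac2{p+1}$. Thus \eqref{growth} implies
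\begin{equation}\label{Kprime}
 K'\geq2\eps^2H_\eps+cP-C.
\end{equation}
On the other hand, \eqref{QP} gives $\eps|K|\lesssim1+P+\eps^2H_\eps$. Hence $K'\geq c\eps|K|-C$. The function $K$ is bounded because $U\in\Sc$. We also have $|K(0)|\lesssim1/\eps$, since $\int\sigma^{\eps-1}\lesssim1/\eps$. Lemma \ref{ode} gives $|K|\lesssim1/\eps$. Integrating \eqref{Kprime}, we conclude
\begin{equation}\label{logP}
 \int_\tau^{\tau+1}P\lesssim\ln M,\qquad\tau\geq0.
\end{equation}

\paragraph{Step 2: the pointwise bound} Fix $r=e^{-\tau}$. By \eqref{transport},
\[
 \int_{-r}^r|w_a|\,dt\lesssim1+\iint_{T_r\cap\{a'\leq2r\}}|S|\,da'db'.
\]
In the variables $(y',\tau')$ we have $|S|\,da'db'=2|F(f)|\,dy'd\tau'$. The domain is contained in $\{0\leq\tau'\leq\tau,\ 1-y'\leq2e^{\tau'-\tau}\}$. H\"older's inequality in $y'$ and \eqref{logP} bound the right hand side by
\[
 C+C\int_0^\tau e^{\frac{\tau'-\tau}{p+1}}\big(1+P(\tau')\big)^{\frac p{p+1}}d\tau'\lesssim\ln M.
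\]
The same estimate holds for $w_b$. Since $f_y=rw_t$ and $f_\tau=-rw_r-tw_t$, this means
\[
 \int\big(|f_y|+|f_\tau|\big)\lesssim\ln M,\qquad\tau\geq0.
\]
The function $\tau\mapsto\int|f|$ therefore has a Lipschitz constant $O(\ln M)$. Its averages over unit intervals are $O(\ln M)$ by \eqref{logP}. So $\int|f|\lesssim\ln M$ for all $\tau$, and the bound on $\int|f_y|$ gives $M\lesssim\ln M$. Hence $M\lesssim1$.

\subsection{The Superconformal Case in Dimension 3}

In case (b) we have $\beta=1-\frac2{p-1}>0$, $S=r^{1-p}|w|^{p-1}w$ and $U=(ct,0)$. We may assume $c\geq0$, and we work in the region $a\leq b$.

\paragraph{Positivity} The source $S$ changes sign when $a$ and $b$ are exchanged. So the part $a'>b$ of the integral in \eqref{duhamel} cancels, and
\[
 w(a,b)=\frac{c(b-a)}2+\frac14\iint_{a<a'<b<b',\ a'+b'<2}S\,da'db'.
\]
This integral involves only points with $a'<b'$. Gronwall's inequality applied to the negative part of $w$ shows that $w\geq0$ for $a\leq b$. By \eqref{transport},
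\begin{equation}\label{z}
 z(a,b):=-w_a(a,b)=\frac c2+\frac14\int_b^{2-a}S(a,b')\,db'\geq0.
\end{equation}
Thus $w$ is nonincreasing in $a$, and so is $S=r^{1-p}w^p$. By \eqref{z} again, $z$ is nonincreasing in both $a$ and $b$. In particular $\zeta(x)=z(x,x)$ is nonincreasing on $(0,1]$.

\paragraph{Iteration} Let $0<x\leq b\leq x'\leq1$. Then $w(x,b)=\int_x^bz(a,b)\,da\geq(b-x)\zeta(x')$. Inserting this into \eqref{z}, we obtain
\[
 \zeta(x)\gtrsim(x')^{1-p}(x'-x)^{p+1}\zeta(x')^p.
\]
Fix $a\in(0,1]$ and let $x_j=a(1+2^{-j})/2$ and $B_j=a^{1-\beta}\zeta(x_j)$. Since $(1-\beta)(p-1)=2$, there is a constant $c_0=c_0(p)>0$ such that
\[
 B_{j+1}\geq c_0\,2^{-(p+1)j}B_j^p.
\]
If $c_0B_0^{p-1}\geq2^{\frac{p+1}{p-1}}$, then $B_j\geq2^{\frac{p+1}{p-1}j}B_0$ for all $j$ by induction. This is impossible, because $B_j\leq a^{1-\beta}\zeta(a/2)<\infty$. Therefore $B_0\lesssim1$, that is, $\zeta(a)\lesssim a^{\beta-1}$.

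It follows that $c=2\zeta(1)\lesssim1$ and $0\leq z(a,b)\lesssim a^{\beta-1}$. We integrate in the first variable from $a$ to $\min\{b,2-b\}$ and use $\beta>0$ to obtain $0\leq w\lesssim b^\beta\lesssim r^\beta$. This finishes the proof of Proposition \ref{bounds}. \qed

\section{Existence of Non-radiative Solutions}

Let $\Kc=Y\cap\Sc$. By Propositions \ref{criterion} and \ref{bounds}, the remaining task is to show that the entry time is unbounded on $\Kc$. We argue by contradiction, using the following lemma.

\begin{lemma}\label{compact}
Assume that $N(U)\leq N_0$ for all $U\in\Kc$. Then there is a bounded open subset $\Omega$ of $Y$ containing $\Kc$ such that $\Theta=h\circ\Phi^{N_0}$ is defined and continuous on $\overline\Omega$, and all its zeros lie in $\Kc$. In particular $\Theta\neq0$ on $\partial\Omega$. In the scalar case $\Omega$ is symmetric and $\Theta$ is odd.
\end{lemma}
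\begin{proof}
The set $\Kc$ is bounded by Proposition \ref{bounds}. Let $U^i\in\Kc$ converge to $U$. By Proposition \ref{bounds}, Lemma \ref{derivatives} and Lemma \ref{local}(ii), the solution with data $U$ exists in $T$, and $\Phi^j(U^i)\rightarrow\Phi^j(U)$ for each $j$. Lemma \ref{stable}(ii) gives $\|\Phi^j(U^i)\|\lesssim\mu^{j-N_0}$ for $j\geq N_0$, uniformly in $i$. Hence $U\in\Kc$, and $\Kc$ is compact.

The set of $U\in Y$ for which $\Phi^{N_0}(U)$ is defined and has norm less than $2\delta$ is open and contains $\Kc$. By Lemma \ref{stable}(i), the zeros of $\Theta$ in this set belong to $\Kc$. We take $\Omega$ to be the set of points of $Y$ at a distance less than $\eps$ from $\Kc$, with $\eps$ sufficiently small. In the scalar case $\Kc=-\Kc$, and both $h$ and $\Phi$ are odd.
\end{proof}

\subsection{Proof of Theorem \ref{main 1}}

\paragraph{The entry time is unbounded} Otherwise we apply Lemma \ref{compact}. The set $\Omega$ is a bounded symmetric neighbourhood of $0$ in a space of dimension $m+1$, and $\Theta$ is a continuous odd map from $\partial\Omega$ to a space of dimension $m$. By the Borsuk--Ulam theorem \cite{Deimling}, $\Theta$ has a zero on $\partial\Omega$. (If $m=0$, this only says that $\partial\Omega$ is not empty.) This is a contradiction. Proposition \ref{criterion} now provides a nonzero solution $w$ which is odd in $t$.

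\paragraph{The initial data} Let $u_1(x)=r^{-(d-1)/2}w_t(r,0)$. By \eqref{two sided},
\[
 |\nabla^ju_1|\lesssim r^{-\frac{d+1}2-j}\min\{r^\theta,r^\beta\},\qquad0\leq j\leq n-1.
\]
These functions are square integrable, because $\theta>n-\frac12$ and $\beta<\frac12$. If we cut off $u_1$ smoothly near the origin at a scale $s$, the error in derivatives of order $j\leq n-1$ has $L^2$ norm $O(s^{\theta-j-1/2})$. Thus $u_1\in H^{n-1}(\Rm^d)$.

Each point of $\{r>|t|\}$ has a compact triangle of dependence, with respect to the time $t$, which does not meet $r=0$. By d'Alembert's formula and Gronwall's inequality, a continuous solution to \eqref{eq w} in this region is determined by its data at $t=0$. Since $w\neq0$ and $w(r,0)=0$, we must have $u_1\neq0$.

\paragraph{The global solution} Let $u$ be the global solution to (CP1) with data $(0,u_1)$. It is radial by uniqueness. Therefore $r^{(d-1)/2}u$ is continuous for $r>0$ and solves \eqref{eq w} with the same data at $t=0$ as $w$. It follows that $u=r^{-(d-1)/2}w$ in $\Dc$. Now \eqref{two sided} gives \eqref{pointwise} and
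\[
 r^{d-1}e\lesssim|\partial w|^2+r^{-2}w^2+r^{-2-\beta(p-1)}|w|^{p+1}\lesssim r^{2\beta-2}\quad\hbox{in }\Dc.
\]
We integrate over $r>|t|$ and obtain \eqref{extenergy}, because $2\beta-1=d-2-\frac4{p-1}<0$. \qed

\subsection{Proof of Corollary \ref{main cor}}

Take $n=1$ and let $u$ be the solution constructed above. We claim that $|u|+r|\nabla_{x,t}u|\lesssim1$ in $\Dc$. If $d=2$, this follows from \eqref{two sided} and $\theta>1/2$. If $d=3$, then $p<2$ and
\[
 |S|\lesssim\min\{r^{1-p+p\theta},r^{\beta-2}\}
\]
is bounded by an integrable function of $r\in(0,\infty)$. By \eqref{from infinity}, $\partial w$ is bounded. Since $w(r,0)=0$, we also have $|w|\lesssim|t|\leq r$, and the claim follows.

Together with \eqref{pointwise}, this gives $|u|+r|\nabla_{x,t}u|\lesssim(1+r)^{-2/(p-1)}$. In $\Dc$ we have $(1+|t-r|)(1+|t+r|)\leq(1+r)^2$. Hence \eqref{AS} holds with $\delta=\frac2{p-1}-(d-1)>0$. \qed

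\subsection{Proof of Theorem \ref{main 2}}

The nonlinearity is no longer odd, so we replace the Borsuk--Ulam theorem by a degree argument. We identify $(c_1+c_2t^2,0)\in Y$ with $(c_1,c_2)\in\Rm^2$, and $X_{\rm un}$ with $\Rm$.

\paragraph{Constant data} We have $G(f)=f^2(f+2)^2/4$. For the data $(c_1,0)$ this gives
\[
 \Ec(0)=-\frac12c_1^2(c_1+2)^2.
\]
If these data belong to $\Kc$, then \eqref{nonneg} forces $c_1=0$ or $c_1=-2$. The second choice gives $w\equiv-2$, which does not decay. Thus $\Kc$ meets the line $c_2=0$ only at the origin.

\paragraph{The entry time is unbounded} Otherwise let $\Omega$ and $\Theta$ be as in Lemma \ref{compact}, and let $\Omega(c_2)=\{c_1:(c_1,c_2)\in\Omega\}$. Since $\Theta\neq0$ on $\partial\Omega$, the generalized homotopy invariance of the Brouwer degree \cite{Deimling} shows that
\[
 \deg\big(\Theta(\cdot,c_2),\Omega(c_2),0\big)
\]
is independent of $c_2$. It is zero for large $c_2$, because $\Omega(c_2)$ is then empty. If $c_2=0$, the only zero of $\Theta(\cdot,0)$ is $c_1=0$. By Lemma \ref{local}(iii) and Lemma \ref{stable}(iii),
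\[
 \Theta(c_1,0)=c_1\,\Lb^{N_0}\Pi_{\rm un}(1,0)+O(c_1^2).
\]
The coefficient of $c_1$ is nonzero, since $(1,0)\notin X_{\rm st}$ by Lemma \ref{spectrum} and $\Lb$ is invertible on $X_{\rm un}$. So the degree equals $\pm1$, which is a contradiction.

\paragraph{Conclusion} Proposition \ref{criterion} gives a nonzero solution $w$, even in $t$, with $|w|+r|\partial w|\lesssim\min\{r^\theta,1\}$ and $\theta>1/2$. The function $\phi=1+w$ solves \eqref{YM}, and
\[
 \phi_t^2+\phi_r^2+\frac{(\phi^2-1)^2}{2r^2}\lesssim\min\{r^{2\theta-2},r^{-2}\}.
\]
This shows $E_{\rm ext}(0)<\infty$ and $E_{\rm ext}(t)\lesssim|t|^{-1}$. We also have $|A|+r|\nabla A|\lesssim\min\{r^{\theta-1},r^{-1}\}$, so $\nabla A(\cdot,0)\in L^2(\Rm^3)$. Finally suppose $E_{\rm ext}(0)=0$. Then $w_t(r,0)=0$ and $w(r,0)$ is constant. The constant is zero, because $w\rightarrow0$ as $r\rightarrow0$. By the uniqueness used in the proof of Theorem \ref{main 1} we would have $w=0$. Therefore $E_{\rm ext}(0)>0$. \qed

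\end{document}
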